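\documentclass[12pt]{amsart}
\usepackage{amsmath, amssymb, amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{bbthm}{Bleichenbacher's Theorem}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathcal{P}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{When the sieve works: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Psi(x;\PP)$ count the integers up to $x$ composed of primes from a set $\PP$. Matom\"aki and Shao showed that $\Psi(x;\PP)$ has its expected order of magnitude as soon as the reciprocals of the primes in $\PP\cap(x^{1/v},x^{1/u}]$ add up to at least $(1+\eps)/u$. We give a short elementary proof, in which one lemma about the Dyson transform replaces the arithmetic removal lemma and the structure theory of sets with small doubling. The constant in our lower bound is $c(\eps)^v(uv)^{-e^{-1/u}v}$. This gives the constants stated by Matom\"aki and Shao for fixed $u$ and for $u=v^{o(1)}$. For larger $u$ we show that the stated constant needs a correction, and that the additional factor $u^{-v}$ is the right one.
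\end{abstract}

\maketitle

\section{Introduction}

Let $\PP$ be a set of primes not exceeding $x$, and let $\PP^c$ consist of the remaining primes up to $x$. Sieving $[1,x]$ by $\PP^c$ leaves
\[
\Psi(x;\PP):=|\{n\le x\colon p\mid n\implies p\in\PP\}|
\]
integers, and the natural guess for this number is $x\prod_{p\in\PP^c}(1-1/p)$. Classical sieve methods confirm its order of magnitude when the sieving primes stay somewhat below $x^{1/2}$. The guess can be far too large when bigger primes are sieved out, as the smooth numbers show.

Granville, Koukoulopoulos and Matom\"aki \cite{GKM} conjectured that the guess is still correct, up to a constant, if the large primes of $\PP$ have reciprocal sum at least $1+\eps$, and they proved this for large $\eps$. Matom\"aki and Shao \cite{MS} treated every $\eps>0$. Their proof combines a theorem of Bleichenbacher with Green's arithmetic regularity and removal lemmas \cite{Green}, the theorems of Balog--Szemer\'edi--Gowers and Freiman, work of Tao and Vu \cite{TV} on iterated sumsets, the theorems of John and Shapley--Folkman, and Huxley's theorem on primes in short intervals.

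Here we prove their theorem in the following form. Of the tools just listed we keep only Bleichenbacher's theorem, whose short proof is included. About primes we need only the estimates of Chebyshev and Mertens.

\begin{theorem}\label{th:main}
For every $\eps>0$ there is $c>0$ with the following property. Let $1\le u\le v$, let $x^{1/v}$ be large enough in terms of $\eps$, and let $\PP$ be a set of primes $\le x$ such that
\begin{equation}\label{eq:hyp}
\sum_{\substack{p\in\PP\\ x^{1/v}<p\le x^{1/u}}}\frac1p\ge\frac{1+\eps}{u}.
\end{equation}
Then
\[
\frac{\Psi(x;\PP)}{x}\ge c^v(uv)^{-e^{-1/u}v}\prod_{p\in\PP^c}\Bigl(1-\frac1p\Bigr).
\]
\end{theorem}

This covers the range $v\le\log x/(1000\log\log x)$ of \cite[Theorem 1.1]{MS}. For fixed $u$ the constant is $v^{-e^{-1/u}v(1+O(1/\log v))}$, which gives the last assertion of that theorem, and the case $u=1$ gives \cite[Conjecture 1]{GKM}.

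The theorem in \cite{MS} also asserts that $v^{-v(1+o(1))}$ is an admissible constant uniformly in $u\le v$. Theorem~\ref{th:main} yields this only when $u=v^{o(1)}$. No proof can do better, because the uniform assertion is false.

\begin{proposition}\label{prop:sharp}
For every $\eps>0$ there is $C>0$ with the following property. Suppose that $w:=e^{-(1+2\eps)/u}v\ge u\ge1$, and let $\PP$ be the set of all primes in $(x^{1/v},x^{1/w}]$. If $x$ is large enough in terms of $\eps,u,v$, then \eqref{eq:hyp} holds and
\[
\frac{\Psi(x;\PP)}{x}\le C^v(uv)^{-w}\prod_{p\in\PP^c}\Bigl(1-\frac1p\Bigr).
\]
\end{proposition}

Thus for $\log v\le u\le v/2$ and large $v$ the best possible constant is $e^{O(v)}(uv)^{-v}$, and the best constant depending only on $\eps$ and $v$ is $v^{-2v(1+o(1))}$. The discrepancy arises in \cite[Section 2.1]{MS}, where a count of ordered $k$-tuples of primes is used as a count of integers without being divided by $k!$. (We refer throughout to the arXiv version.) It does not affect the qualitative result of \cite{MS}.

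We deduce Theorem~\ref{th:main} from a statement about real numbers, similar to Hypothesis T of \cite{GKM}. All sets of reals below are bounded and measurable, and $|T|$ is the Lebesgue measure of such a set. If $\inf T>0$, which we assume whenever the following notation is used, put
\[
f_T(y)=\frac{1_T(y)}{y},\qquad \mu(T)=\int_T\frac{dy}{y},\qquad \sigma_T(s)=\sum_{k\ge1}\frac{f_T^{*k}(s)}{k!},
\]
where $f^{*k}$ is the $k$-fold additive convolution.

\begin{theorem}\label{th:cont}
For every $\eps>0$ there is $c>0$ such that, if $1\le u\le v$ and $T\subseteq(1/v,1/u]$ satisfies $\mu(T)\ge(1+\eps)/u$, then
\[
\sigma_T(1)\ge c^v(uv)^{-e^{-1/u}v}.
\]
\end{theorem}

As in \cite{GKM, MS}, the threshold $1/u$ comes from a result of Bleichenbacher \cite{Bl}, published in \cite{LP}. We need it only for finitely many intervals.

\begin{bbthm}
Let $0<t\le1$, and let $T\subseteq(0,t)$ be a finite union of open intervals with $\mu(T)>t$. Then $1$ is a sum of elements of $T$.
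\end{bbthm}

We apply it through a weighted variant. The sets in the proof are modelled on the extremal examples in \cite[Section 1]{GKM}.

\begin{proposition}[Weighted Bleichenbacher]\label{prop:weighted}
Let $0<t\le1$, and let $\phi\colon(0,t)\to[0,1]$ be a step function, vanishing near $0$, with $\int_0^t\phi(y)\,dy/y>t$. Then there are $y_1,\dots,y_k$ with all $\phi(y_i)>0$ such that
\[
y_1+\dots+y_k=1\qquad\text{and}\qquad\phi(y_1)+\dots+\phi(y_k)>1.
\]
\end{proposition}

\begin{proof}
For a positive integer $N$ let $T_N$ be the interior of the set of $y\in(0,t)$ for which the fractional part $\{Ny\}$ lies in $(0,\phi(y))$. As $N\to\infty$ we have $\mu(T_N)\to\int_0^t\phi(y)\,dy/y$. So for large $N$ there are $y_1,\dots,y_k\in T_N$ with sum $1$. Then $\sum_i\{Ny_i\}$ is a positive integer smaller than $\sum_i\phi(y_i)$.
\end{proof}

The main tool is Lemma~\ref{le:transfer}. It says that in a convolution of sets lying in a common window, one may move almost all the measure into one of the sets, unless that set comes to contain a long interval. When many summands are available there is no room for all the measure, so an interval appears, and a random walk carries it to the point $1$. When the number of summands is bounded, Proposition~\ref{prop:weighted} supplies windows whose densities add up to more than $1$, and the lemma reduces matters to the pigeonhole principle.

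Section~\ref{sec:red} contains the reductions, Section~\ref{sec:transfer} the lemma, and Section~\ref{sec:core} its two applications. Section~\ref{sec:exponent} obtains the precise exponent. The last two sections prove Proposition~\ref{prop:sharp} and Bleichenbacher's theorem. Implied constants may depend on $\eps$, and in proving the two theorems we assume, as we may, that $\eps\le1$.

\section{Some preliminary reductions}\label{sec:red}

We often use that $f_T^{*k}(s)=0$ when $T\subseteq(\alpha,\infty)$ and $k\ge s/\alpha$, and that for $X>0$
\begin{equation}\label{eq:scale}
\mu(T/X)=\mu(T),\qquad f_{T/X}^{*k}(s/X)=Xf_T^{*k}(s).
\end{equation}

\subsection{Deduction of Theorem~\ref{th:main} from Theorem~\ref{th:cont}}

Lay intervals $I_p$ of length $(\log p)/p$ end to end, in increasing order of the prime $p$. Since $\sum_{q\le p}(\log q)/q=\log p+O(1)$ by Mertens' estimate, we can choose the starting point so that
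\[
I_p\subseteq(\log p,\ \log p+C_0]
\]
for all $p$, with an absolute constant $C_0$. In particular $1-C_0/\log p\le p\,\mu(I_p)\le1$.

Put $\eta=\eps/20$, $\BB=\PP\cap(x^{1/v},x^{1/u}]$ and $E=\bigcup_{p\in\BB}I_p$, and let $(1-2\eta)\log x\le X\le\log x$. As $x^{1/v}$ is large,
\[
E/X\subseteq\Bigl(\frac1v,\frac{1+3\eta}{u}\Bigr]\qquad\text{and}\qquad\mu(E/X)\ge\frac{1+19\eta}{u}\ge(1+13\eta)\,\frac{1+3\eta}{u}.
\]
The part of $E/X$ beyond $1$ is empty if $u\ge1+3\eta$, and has $\mu$-measure at most $3\eta$ otherwise. Hence Theorem~\ref{th:cont} applies to $(E/X)\cap(0,1]$, with $\eps/2$ in place of $\eps$ and $\max\{1,u/(1+3\eta)\}$ in place of $u$. Its bound only improves when $u$ decreases, so by \eqref{eq:scale}
\[
\sigma_E(X)\ge\frac{D}{\log x},\qquad\text{where } D=c^v(uv)^{-e^{-1/u}v}.
\]

Let $x^{1-\eta}\le y\le x$, and integrate over $X\in[\log y-1,\log y]$. If $p_1,\dots,p_k\in\BB$ and $I_{p_1}+\dots+I_{p_k}$ meets this range, then $k\le v$ and $e^{-1-C_0v}y\le p_1\cdots p_k\le y$. An integer arises from at most $k!$ such tuples, and therefore
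\begin{equation}\label{eq:large}
\frac{D}{\log x}\le\sum_{k\ge1}\frac1{k!}\sum_{\substack{p_1,\dots,p_k\in\BB\\ e^{-1-C_0v}y\le p_1\cdots p_k\le y}}\frac1{p_1\cdots p_k}\le e^{1+C_0v}\,\frac{\Psi(y;\BB)}{y}.
\end{equation}

The small primes are restored as in \cite[Lemma 2.1 and Section 3]{GKM}. Let $a$ run over the integers up to $x^{\eta/v}$ composed of primes from $\PP$. They have no prime factor in $\BB$, so $\Psi(x;\PP)\ge\sum_a\Psi(x/a;\BB)$. Moreover
\[
\prod_{p\in\PP^c}\Bigl(1-\frac1p\Bigr)^{-1}\sum_a\frac1a\ge\sum_{n\le x^{\eta/v}}\frac1n\ge\frac{\eta\log x}{v}.
\]
Taking $y=x/a$ in \eqref{eq:large} and summing over $a$ proves Theorem~\ref{th:main}, with a smaller $c$. \qed

\subsection{Reduction to sets that are dense near their right endpoint}

For $\lambda\ge1$ write
\[
R_T(s;\lambda)=\sum_{k\ge1}\lambda^kf_T^{*k}(s).
\]
This increases with $T$ and with $\lambda$. We prove the following in Section~\ref{sec:core}.

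\begin{proposition}\label{prop:core}
For every $\eta\in(0,1/10]$ there is $C\ge1$ with the following property. Let $0<t\le1$, and let $T\subseteq(0,t]$ satisfy
\begin{equation}\label{eq:top}
\mu(T\cap(t-z,t])\ge(1+10\eta)z\qquad\text{for all }0\le z\le t.
\end{equation}
Then $R_T(1;C/t)\ge1$. If $t\le\eta^4/2$, then $R_T(s;C/t)\ge1$ for every $s\ge1$.
\end{proposition}

The usual rising sun argument removes the condition \eqref{eq:top}.

\begin{corollary}\label{cor:core}
Under the assumptions of Theorem~\ref{th:cont} we have $R_T(1;Cv)\ge1$ for some $C=C(\eps)\ge1$. If $\eps=1$ and $u\ge20000$, then $R_T(s;Cv)\ge1$ for every $s\ge1$.
\end{corollary}

\begin{proof}
Let $t$ be the largest point of $[0,1/u]$ at which $\mu(T\cap(0,t])-(1+\eps)t$ is maximal. This continuous function vanishes at $0$, is negative on $(0,1/v]$ and is non-negative at $1/u$, so $t>1/v$. By maximality $T\cap(0,t]$ satisfies \eqref{eq:top} with $\eta=\eps/10$, and Proposition~\ref{prop:core} applies.
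\end{proof}

For $T\subseteq(1/v,1]$ only terms with $k\le v$ contribute to $\sigma_T(1)$, and for these $k!\le v^k$. Hence, for $\lambda\ge1$ and real $n$,
\begin{equation}\label{eq:criterion}
\sum_{k\le n}\lambda^kf_T^{*k}(1)\ge1\quad\implies\quad\sigma_T(1)\ge(\lambda v)^{-n}.
\end{equation}
So Theorem~\ref{th:cont} follows whenever the inequality on the left holds with
\begin{equation}\label{eq:goal}
\lambda\ll u\qquad\text{and}\qquad n\le e^{-1/u}v+O(1).
\end{equation}
Since $v\le e^{-1/u}v+v/u$, Corollary~\ref{cor:core} gives this, with $n=v$, as long as $v/u$ is bounded in terms of $\eps$. We return to large $v/u$ in Section~\ref{sec:exponent}.

\section{The transfer argument}\label{sec:transfer}

The next lemma uses the transform of Dyson \cite{Dyson}. Its effect on numbers of representations was exploited by Pollard \cite{Pollard}. The use of continuity to prescribe the measure of an intersection is taken from work of Ruzsa \cite{Ruzsa} and Tao \cite[Section 2]{Tao} on sumsets in connected groups. We allow only short shifts, so that the sets stay in one window.

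\begin{lemma}[Transfer lemma]\label{le:transfer}
Let $L,\Delta,\tau>0$, $a\in\mathbb{R}$ and $m\ge0$. Let $A\subseteq J:=[a,a+L+\Delta]$ and $B_1,\dots,B_m\subseteq[a,a+L]$. Suppose that for each $i$ there is $z\in[0,\Delta]$ with $|A\cap(B_i+z)|\ge\tau$. Then there are a set $F\subseteq J$ and a probability measure $\nu$ on $[ma,m(a+L)]$ such that
\[
1_A*1_{B_1}*\dots*1_{B_m}\ge\tau^m\,1_F*\nu,
\]
and at least one of the following holds:
\begin{enumerate}
\item[(i)] $F$ contains an interval of length $\Delta$;
\item[(ii)] $|F|=|A|+\sum_{i=1}^m(|B_i|-\tau)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The case $m=0$ is trivial. For a single set $B$ we shall find $A\subseteq F\subseteq J$ satisfying (i) or (ii), and $B'\subseteq B$ with $|B'|\ge\tau$, such that $1_A*1_B\ge1_F*1_{B'}$. As $F\supseteq A$, this step can be repeated with $F$ and the next set. The lemma follows on taking $\nu$ proportional to $1_{B_1'}*\dots*1_{B_m'}$.

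The \emph{$z$-transform} of a pair of sets $(X,Y)$ is the pair
\[
\bigl(X\cup(Y+z),\ Y\cap(X-z)\bigr).
\]
It preserves $|X|+|Y|$. It does not increase $1_X*1_Y$ at any point, since for $W=Y+z$
\[
1_X*1_W=1_{X\cup W}*1_{X\cap W}+1_{X\setminus W}*1_{W\setminus X}.
\]
Take a dense sequence $z_1,z_2,\dots$ in $[0,\Delta]$ with $|A\cap(B+z_1)|\ge\tau$. Put $(X_0,Y_0)=(A,B)$, and let $(X_n,Y_n)$ be the $z_n$-transform of $(X_{n-1},Y_{n-1})$. The sets $X_n$ increase inside $J$, the sets $Y_n$ decrease, $|Y_1|\ge\tau$, and $Y_n+z_j\subseteq X_n$ for $1\le j\le n$.

Suppose that $|Y_{n+1}|<\tau\le|Y_n|$ for some $n\ge1$. The function $z\mapsto|Y_n\cap(X_n-z)|$ is continuous, and it takes the values $|Y_n|$ at $z_1$ and $|Y_{n+1}|$ at $z_{n+1}$. So it equals $\tau$ at some $z\in[0,\Delta]$. The $z$-transform $(F,B')$ of $(X_n,Y_n)$ then satisfies (ii).

Otherwise $|Y_n|\ge\tau$ for all $n$. Put $F=\bigcup X_n$ and $B'=\bigcap Y_n$. Then $|B'|\ge\tau$, and $1_F*1_{B'}\le1_A*1_B$ by monotone convergence. We have $B'+z_n\subseteq F$ for every $n$, so by continuity $|(B'+z)\setminus F|=0$ for every $z\in[0,\Delta]$. By Fubini's theorem there is $b\in B'$ such that $F$ contains almost all of $[b,b+\Delta]$. Adding a null set to $F$ gives (i).
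\end{proof}

\section{Proof of Proposition~\ref{prop:core}}\label{sec:core}

As in \cite{MS}, the argument depends on whether the number of summands is large or bounded.

\subsection{Proof for small $t$}

Suppose that $t\le\eta^4/2$. Write
\[
T(z)=T\cap(t-z,t],\qquad h=\eta^3t,\qquad\lambda=\frac1{\eta h},
\]
and let $\Delta$ be the largest number in $[2h,t]$ for which $\mu(T(\Delta))\le\mu(T(2h))+h$. We first build an interval of length $\Delta$, and then move it to the target $s\ge 1$.

Put $B=T(L)$, where $L=\eta t$ if $\Delta\le\eta^2t$ and $L=2h$ otherwise. In the first case $\mu(B)\ge(1+10\eta)L$ and $L+\Delta\le(1+\eta)L$. In the second case $h<\eta\Delta$, so $\mu(B)\ge\mu(T(\Delta))-h\ge(1+9\eta)\Delta$ and $L+\Delta\le(1+2\eta)\Delta$. In both cases $2h\le L\le\eta t$ and
\[
|B|\ge(1-\eta)t\,\mu(B)\ge(1-\eta)\,\frac{1+9\eta}{1+2\eta}\,t(L+\Delta)\ge\frac{t(L+\Delta)}{(1-\eta)^2}.
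\]
Apply Lemma~\ref{le:transfer} with $A=B_1=\dots=B_m=B$ and
\[
J=[t-L,t+\Delta],\qquad\tau=\eta|B|,\qquad m=\lceil(1-\eta)/t\rceil.
\]
Its hypothesis holds with $z=0$. Alternative (ii) is impossible, because $m(|B|-\tau)\ge L+\Delta=|J|$. So $F$ contains an interval of length $\Delta$, whose left endpoint lies in $[0,t]$. Now $f_T\ge1_B/t$ and $\tau\ge\eta tL\ge t/\lambda$. Translating $\nu$, we obtain
\begin{equation}\label{eq:interval}
(\lambda f_T)^{*(m+1)}\ge1_{[0,\Delta]}*\nu
\end{equation}
for a probability measure $\nu$ on $[0,(m+1)t]\subseteq[0,1-\eta/2]$.

Next we claim that
\begin{equation}\label{eq:walk}
\int_{r-\Delta}^rR_T(y;\lambda)\,dy\ge1\qquad\text{for every }r\ge\eta/2.
\end{equation}
Let $P=T(h)$, so that $\mu(P)\ge h$, and let $Y_1,Y_2,\dots$ be independent random variables with density $f_P/\mu(P)\le\lambda f_P$. Let $j$ be the first index with $Y_1+\dots+Y_j>r$. This sum is at most $r+t$, and $j>r/t\ge\eta^{-3}$.

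If $\Delta=t$, then $Y_1+\dots+Y_{j-1}\in[r-\Delta,r]$, and the union bound over the possible values of $j$ gives \eqref{eq:walk}.

If $\Delta<t$, then $Q=T(\Delta)\setminus T(2h)$ has $\mu(Q)=h$. Take further independent variables $Z_1,Z_2,\dots$ with density $f_Q/h\le\lambda f_Q$, and replace $Y_1,\dots,Y_j$ by $Z_1,\dots,Z_j$ one at a time. Each replacement lowers the sum by an amount between $h$ and $\Delta$, so the total decrease is at least $jh\ge t$. Hence one of the sums $Z_1+\dots+Z_i+Y_{i+1}+\dots+Y_j$ lies in $[r-\Delta,r]$. The union bound gives
\[
1\le\sum_{j\ge1}\sum_{i=0}^j\lambda^j\int_{r-\Delta}^rf_Q^{*i}*f_P^{*(j-i)}\le\sum_{j\ge1}\lambda^j\int_{r-\Delta}^r(f_P+f_Q)^{*j},
\]
and \eqref{eq:walk} follows because $f_P+f_Q\le f_T$.

For $s\ge1$, \eqref{eq:interval} and \eqref{eq:walk} now yield
\[
R_T(s;\lambda)\ge\bigl((\lambda f_T)^{*(m+1)}*R_T(\,\cdot\,;\lambda)\bigr)(s)\ge\int\!\!\int_{s-w-\Delta}^{s-w}R_T(y;\lambda)\,dy\,d\nu(w)\ge1.
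\]
Since $\lambda=\eta^{-4}/t$, this is the required bound.

\subsection{Proof for $t$ bounded from below}

Suppose that $t>\eta^4/2$, and put $K=2\eta^{-5}$. Then $1/K<\eta t$, so \eqref{eq:top} gives $\mu(T\cap(1/K,t])\ge(1+8\eta)t$. Fix $\theta\in(0,\eta/K]$ small enough, and then an integer $M\ge12K/\theta^3$ large enough, both in terms of $\eta$ only.

A standard energy increment finds a scale at which $T$ is evenly spread. Divide $[0,1]$ into $M^n$ equal cells, and let $\phi_n$ be the step function whose value on each cell is the density of $T$ there. The differences $\phi_{n+1}-\phi_n$ are orthogonal in $L^2[0,1]$, and their squared norms add up to at most $1$. So there is $1\le n\le M^4$ with
\[
\|\phi_{n+1}-\phi_n\|_1\le\|\phi_{n+1}-\phi_n\|_2\le M^{-2}.
\]
Put $\ell=M^{-n}$. Call a cell of length $\ell$ \emph{good} if the integral of $|\phi_{n+1}-\phi_n|$ over it is at most $\ell/M$, and $\phi_n\ge\theta$ on it. The cells that fail the first condition have total length at most $1/M$. If an interval $I$ lies in a good cell on which $\phi_n=d$, then
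\begin{equation}\label{eq:even}
|T\cap I|\ge\int_I\phi_{n+1}-\frac{2\ell}{M}\ge d|I|-\frac{3\ell}{M}.
\end{equation}

Let $U$ be the set of points of $(1/K,t)$ that lie in a good cell, at distance more than $\theta\ell$ from its ends. On $(1/K,t)$ the weight $1/y$ is at most $K$ and varies by at most $K^2\ell$ within a cell. So replacing $1_T$ by $\phi_n$ changes $\int_{1/K}^t1_T(y)\,dy/y$ by at most $K^2\ell+2K\ell$. Restricting to $U$ then loses at most $K(1/M+3\theta)$. By the choice of $\theta$ and $M$,
\[
\int_U\phi_n(y)\frac{dy}{y}>(1+4\eta)t.
\]
Proposition~\ref{prop:weighted}, applied to $1_U\phi_n/(1+4\eta)$, gives $y_1,\dots,y_k\in U$ such that, with $d_i=\phi_n(y_i)\ge\theta$,
\[
y_1+\dots+y_k=1,\qquad d_1+\dots+d_k>1+4\eta.
\]
Note that $2\le k\le K$.

Put $T_i=T-y_i$ and
\[
L=\theta\ell/K,\qquad\Delta=\eta L,\qquad\tau=\theta^2L/4.
\]
Then $3\ell/M\le\tau\le\theta\Delta/2$. So \eqref{eq:even} shows, for every interval $I\subseteq[-KL,KL]$ with $|I|\ge\Delta$, that
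\begin{equation}\label{eq:local}
|T_i\cap I|\ge d_i|I|-\tau\ge\theta|I|/2\ge\tau.
\end{equation}
We apply Lemma~\ref{le:transfer} with $J=[0,L+\Delta]$, $A=T_1\cap J$, and the $k-2$ sets $B_i=T_i\cap[0,L]$, $1<i<k$. Its hypothesis holds because, by \eqref{eq:local},
\[
\frac1\Delta\int_0^\Delta|A\cap(B_i+z)|\,dz=\frac1\Delta\int_{B_i}|A\cap[b,b+\Delta]|\,db\ge\frac\theta2|B_i|\ge\tau.
\]
We obtain $F\subseteq J$ and a probability measure $\nu$ on $[0,(k-2)L]$.

For $w\in[0,(k-2)L]$ the interval $-w-J$ lies in $[-KL,0]$, and we claim that $|T_k\cap(-w-F)|\ge\tau$. In case (i) this is immediate from \eqref{eq:local}. In case (ii),
\begin{align*}
|T_k\cap(-w-F)|&\ge|F|+|T_k\cap(-w-J)|-|J|\\
&\ge(d_1+\dots+d_k)L-2k\tau-(1+\eta)L\ge3\eta L-2K\tau\ge\tau,
\end{align*}
since $K\tau\le\eta L$. Consequently
\[
f_T^{*k}(1)\ge1_{T_1}*\dots*1_{T_k}(0)\ge\tau^{k-2}\int|T_k\cap(-w-F)|\,d\nu(w)\ge\tau^{k-1}.
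\]
Thus $R_T(1;1/\tau)\ge1$. As $\ell\ge M^{-M^4}$, the number $1/\tau$ is bounded in terms of $\eta$, and Proposition~\ref{prop:core} is proved. \qed

\section{Case $v/u$ is large of Theorem~\ref{th:cont}}\label{sec:exponent}

Suppose that $v/u$ is large in terms of $\eps$, and write $\kappa=e^{-1/u}\ge1/e$ and $\delta=\eps/(4u)$. As in \cite[Section 7]{MS}, we save summands by using large elements of $T$ first.

If $\mu(T\cap(0,100/v])\le\delta$, apply Corollary~\ref{cor:core} to the rest of $T$, with $\eps/2$ and $v/100$ in place of $\eps$ and $v$. By \eqref{eq:criterion} we get $\sigma_T(1)\ge(Cv^2)^{-v/100}$, which is more than enough.

Otherwise there is $\alpha\ge1/v$ such that $S=T\cap(\alpha,100/v]$ has $\mu(S)=\delta$. Put $u'=20000/\delta$ and $s_0=100u'/v$. Since $v/u$ is large, $s_0\le\eps/100$. The set $S/s_0$ lies in $(1/(100u'),1/u']$ and has $\mu$-measure $\delta\ge2/u'$. By \eqref{eq:scale} and the second part of Corollary~\ref{cor:core}, there is $\lambda$ with $1/\delta\le\lambda\ll u$ such that
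\begin{equation}\label{eq:finish}
R_S(s;\lambda)\ge1\qquad\text{for all }s\ge s_0.
\end{equation}
Only terms with $k\le s/\alpha$ contribute here. We now verify the inequality on the left of \eqref{eq:criterion} with this $\lambda$ and $n=\kappa v+1$, which suffices by \eqref{eq:goal}. Put
\[
G=T\cap(100/v,1/3],\qquad H=T\cap(1/3,1-s_0].
\]

Assume first that $\mu(G)\ge\delta$. A random walk from $0$ whose steps have density $f_G/\mu(G)\le\lambda f_G$ must visit $I=[2/3-s_0,1-s_0]$. Hence $\int_IR_G(y;\lambda)\,dy\ge1$, and by \eqref{eq:finish}
\[
\sum_{j,k\ge1}\lambda^{j+k}\int_If_G^{*j}(y)f_S^{*k}(1-y)\,dy\ge1.
\]
The non-zero terms have $j+k\le v/100+(1/3+s_0)v<v/e\le\kappa v$. As $G$ and $S$ are disjoint, $\sum_{j+k=i}f_G^{*j}*f_S^{*k}\le f_T^{*i}$ for each $i$, and we are done.

Assume now that $\mu(G)<\delta$. The set $T\cap(1-s_0,1]$ is empty if $u\ge2$, and otherwise has $\mu$-measure at most $2s_0\le\delta$. Therefore
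\[
\frac1u+4\delta\le\mu(T)\le\log(\alpha v)+3\delta+\mu(H),\qquad\text{so}\qquad\frac1\alpha\le\kappa v\,e^{\mu(H)-\delta}.
\]
If $\mu(H)\le\delta$, it is enough to take $s=1$ in \eqref{eq:finish}. If not, choose $\beta\ge1/3$ such that $H'=H\cap(\beta,1]$ has $\mu(H')=\delta$. Then $e^{\mu(H)-\delta}\le3\beta$, and
\[
\sum_{k\ge1}\lambda^{k+1}\bigl(f_{H'}*f_S^{*k}\bigr)(1)=\lambda\int_{H'}R_S(1-y;\lambda)\frac{dy}{y}\ge\lambda\delta\ge1.
\]
The non-zero terms have $k\le(1-\beta)/\alpha\le3\beta(1-\beta)\kappa v\le\kappa v$. This completes the proof of Theorem~\ref{th:cont}, and with it that of Theorem~\ref{th:main}. \qed

\section{Proof of Proposition~\ref{prop:sharp}}

Keep $\eps,u,v$ fixed and let $x\to\infty$. By Mertens' estimates $\xi:=\sum_{p\in\PP}1/p$ tends to $(1+2\eps)/u$, so \eqref{eq:hyp} holds, and $\prod_{p\in\PP^c}(1-1/p)\gg1/\log x$.

Consider the integers counted by $\Psi(x;\PP)$. Those with fewer than $w$ prime factors, counted with multiplicity, are at most $x^{(\lceil w\rceil-1)/w}$, and only $O(x^{1-1/v})$ are not squarefree. Both classes contribute $o(x/\log x)$. Each remaining integer equals $p_1\cdots p_k$ for exactly $k!$ ordered tuples from $\PP$, where $w\le k\le v$. Given $p_1,\dots,p_{k-1}$, the last prime lies in $(x^{1/v},x/(p_1\cdots p_{k-1})]$, so by Chebyshev's bound it has $O(vx/(p_1\cdots p_{k-1}\log x))$ possible values. Hence
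\[
\frac{\Psi(x;\PP)\log x}{x}\ll o(1)+v\sum_{w\le k\le v}\frac{\xi^{k-1}}{k!}.
\]
Since $\xi\asymp1/u$, $k!\ge(w/e)^k$ and $w\gg v$, the right-hand side is at most $e^{O(v)}(uv)^{-w}$ for large $x$. \qed

\section{Proof of Bleichenbacher's theorem}

This is the argument of Bleichenbacher as presented by Lenstra and Pomerance \cite{LP}, reproduced for completeness.

Take a counterexample $T=\bigcup_{i=1}^n(a_i,b_i)$ with $n$ minimal, where $0=b_0<a_1<b_1\le a_2<\dots<b_n\le t$. For non-zero $h\in\mathbb{Z}_{\ge0}^n$, the sums with $h_i$ terms from the $i$th interval fill $(h\cdot a,h\cdot b)$. So the assumption that $1$ is not such a sum says that
\begin{equation}\label{eq:constraint}
h\cdot b>1\implies h\cdot a\ge1\qquad(h\in\mathbb{Z}_{\ge0}^n).
\end{equation}
Keep $b$ fixed. The vectors $a\in\prod_i[b_{i-1},b_i]$ satisfying \eqref{eq:constraint} form a compact set on which $a_1>0$, so we may assume that $a$ maximizes $\sum_i\log(b_i/a_i)$ on this set.

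Then $b_{i-1}<a_i<b_i$ for all $i$, by the minimality of $n$. Indeed, an empty interval could be dropped, and two intervals with a common endpoint could be merged. Merging creates no representation of $1$: it would have at least two terms, and could be perturbed to avoid the added point.

Let $\mathcal{H}=\{h\in\mathbb{Z}_{\ge0}^n\colon h\cdot a=1\}$. Suppose that $\xi\in\mathbb{R}^n$ has $h\cdot\xi\ge0$ for all $h\in\mathcal{H}$. Only finitely many $h$ have $h\cdot a\le2$, so $a+\gamma\xi$ satisfies \eqref{eq:constraint} for small $\gamma>0$, and maximality gives $\sum_i\xi_i/a_i\ge0$. By Farkas' lemma, $(1/a_i)_i$ therefore lies in the cone generated by $\mathcal{H}$. That is, there are $p_h\ge0$ with
\[
\sum_{h\in\mathcal{H}}p_hh_i=\frac1{a_i}\qquad(1\le i\le n).
\]

Given $h\in\mathcal{H}$ with $h_i\ge1$, form $h'$ by lowering $h_i$ by one and, if $i>1$, raising $h_{i-1}$ by one. Then $h'\cdot a<1$, so $h'\cdot b\le1$ by \eqref{eq:constraint}. In other words $h\cdot(b-a)\le b_i-b_{i-1}$. Using $\sum_ih_ia_i=1$, we conclude that
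\begin{align*}
\mu(T)\le\sum_i\frac{b_i-a_i}{a_i}&=\sum_{h\in\mathcal{H}}p_h\,h\cdot(b-a)\\
&=\sum_ia_i\sum_{h\in\mathcal{H}}p_hh_i\,\bigl(h\cdot(b-a)\bigr)\le\sum_i(b_i-b_{i-1})\le t,
\end{align*}
a contradiction. \qed

\begin{thebibliography}{10}

\bibitem{Bl}
D.~Bleichenbacher.
\newblock The continuous postage stamp problem.
\newblock Unpublished manuscript, 2003.

\bibitem{Dyson}
F.~J. Dyson.
\newblock A theorem on the densities of sets of integers.
\newblock {\em J. London Math. Soc.}, 20:8--14, 1945.

\bibitem{GKM}
A.~Granville, D.~Koukoulopoulos, and K.~Matom\"aki.
\newblock When the sieve works.
\newblock {\em Duke Math. J.}, 164:1935--1969, 2015. arXiv:1205.0413.

\bibitem{Green}
B.~Green.
\newblock A Szemer\'edi-type regularity lemma in abelian groups, with applications.
\newblock {\em Geom. Funct. Anal.}, 15:340--376, 2005.

\bibitem{LP}
H.~W. Lenstra, Jr. and C.~Pomerance.
\newblock Primality testing with Gaussian periods.
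\newblock {\em J. Eur. Math. Soc.}, 21:1229--1269, 2019.

\bibitem{MS}
K.~Matom\"aki and X.~Shao.
\newblock When the sieve works II.
\newblock {\em J. Reine Angew. Math.}, 763, 2020. arXiv:1509.02371.

\bibitem{Pollard}
J.~M. Pollard.
\newblock A generalisation of the theorem of Cauchy and Davenport.
\newblock {\em J. London Math. Soc. (2)}, 8:460--462, 1974.

\bibitem{Ruzsa}
I.~Z. Ruzsa.
\newblock A concavity property for the measure of product sets in groups.
\newblock {\em Fund. Math.}, 140:247--254, 1992.

\bibitem{Tao}
T.~Tao.
\newblock An inverse theorem for an inequality of Kneser.
\newblock {\em Proc. Steklov Inst. Math.}, 303, 2018. arXiv:1711.04337.

\bibitem{TV}
T.~Tao and V.~Vu.
\newblock John-type theorems for generalized arithmetic progressions and iterated sumsets.
\newblock {\em Adv. Math.}, 219:428--449, 2008.

\end{thebibliography}

\end{document}
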